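\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,slashed,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dH}{\mathrm{dist}_{\mathrm H}}
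\newcommand{\ve}{\varepsilon}

\title[Chiral finite approximations]{Convergence of Chiral Finite Spectral Triples to Spin Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed connected Riemannian spin manifolds $M$ of even dimension are limits of finite real spectral triples. Chirality, charge conjugation and the first-order condition are required to hold exactly at every stage, and the spinors of the limit are not doubled. Such an approximation exists if and only if $K^1(M)=0$. The least possible number of simple summands of the approximating algebras is then the Euler characteristic of $M$, and with this number they have the K-theory and the intersection form of $M$. The convergence implies convergence in Kerr's complete Gromov--Hausdorff distance and in Latr\'emoli\`ere's spectral propinquity. For example, even spheres and K3 surfaces with arbitrary metrics are limits, whereas tori, compact Lie groups and noncommutative two-tori are not. The construction combines a Bott--Dirac operator with the classification of $\mathrm C^*$-algebras of real rank zero.
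\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Connes' description \cite{Con95,Con96}, a closed Riemannian spin manifold of even dimension consists of its functions, its spinors, its Dirac operator $D$, the charge conjugation $J$ and the chirality $\gamma$. One would like to recover all of this from finite dimensional data. Spectral truncations \cite{CvS21} do so by compressing the algebra with a projection of finite rank. They converge as compact quantum metric spaces for tori \cite{LvS24}, and their Peter--Weyl analogues converge for compact groups \cite{GEvS23} and for coamenable compact quantum groups \cite{Lei24}. A compressed algebra is only an operator system, however. The product is lost, and with it the bimodule structure on which Connes' axioms and the intersection form rest.

The alternative is to keep the axioms and to approximate by \emph{finite real spectral triples} \cite{Kra98,PS98}, as proposed by Barrett \cite{Bar15}. Here one meets the fermion doubling familiar from lattice field theory \cite{NN81}. Barrett's fuzzy sphere describes two copies of the spinor field, which led him to suggest that fuzzy spaces can only approximate trivial spinor data. The fuzzy tori of \cite{BG19} also carry amplified spinors. Convergence theorems have been proved by Rieffel for coadjoint orbits \cite{Rie23} and by Latr\'emoli\`ere for tori \cite{Lat21}, and recently for twisted triples on fuzzy tori \cite{Lat26b}. In each case the limit is a modification or an amplification of the Dirac triple.

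In this article we decide when doubling can be avoided. Our main result, Theorem~\ref{thm:main}, says that the Dirac triple of $M$, with its chirality and real structure, is a limit of finite real spectral triples whose algebras have at most $r$ simple summands if and only if
\[
K^1(M)=0\qquad\text{and}\qquad \chi(M)\le r .
\]
If the number of summands is left free, only the first condition remains. The answer does not depend on the metric or the spin structure. For $r=\chi(M)$ the finite triples satisfy Poincar\'e duality and reproduce the intersection form of $M$ exactly. In dimension four, for instance, the condition $K^1(M)=0$ reads $H_1(M;\Z)=0$.

The obstruction arises as follows. Because of the real structure, $D$ defines a class in the K-homology of $M\times M$, namely the class of the diagonal. By Poincar\'e duality this class detects every odd K-theory class. A finite dimensional algebra has no odd K-theory, and we show that the resulting vanishing survives in the limit, torsion included. This argument applies to real spectral triples over any nuclear $\mathrm C^*$-algebra. It is related to the K-theoretic obstructions to quasidiagonality in \cite{BD04}.

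The converse is harder, since the first-order condition has to hold exactly and the Lipschitz constants have to be asymptotically sharp. We construct a graded vector bundle $\cE$ over $M$ which carries an action of a finite dimensional algebra and a large odd mass term with a one-dimensional light subspace. On this subspace the algebra imitates $\mathrm C(M)$. The mass term comes from a Bott--Dirac operator, localized as in \cite{Wit82}. The algebra comes from the fact that a Goodearl algebra over $M$ is AF when $K^1(M)=0$; AF embeddings with prescribed K-theory go back to \cite{EL92}. We then form $\cE\otimes S\otimes\overline{\cE}$, as in Connes' treatment of Morita equivalence \cite{Con96}, and take a spectral truncation with respect to an operator that commutes with the bimodule structure.

Section~\ref{sec:triples} fixes the terminology. Section~\ref{sec:conv} defines convergence and compares it with the established distances. The obstruction is the subject of Section~\ref{sec:obstruction}, and the bundle $\cE$ is built in Section~\ref{sec:corr}. Section~\ref{sec:main} contains the main theorem and examples.

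\section{Real spectral triples}\label{sec:triples}

Throughout, $M$ is a closed connected Riemannian spin manifold of even dimension $d\ge2$. We abbreviate unital completely positive to \emph{ucp}.

\begin{definition}
A \emph{real spectral triple} $\cT=(A,H,D,J,\gamma)$ of KO-dimension $d$ consists of the following data.
\begin{enumerate}
\item A separable unital $\mathrm C^*$-algebra $A$ acting unitally on a Hilbert space $H$.
\item A self-adjoint operator $D$ with compact resolvent, whose commutators with a dense $^*$-subalgebra of $A$ are bounded.
\item A self-adjoint unitary $\gamma$ which commutes with $A$ and anticommutes with $D$.
\item An antiunitary $J$ with $J^2=\epsilon_1$, $JD=DJ$ and $J\gamma=\epsilon_2\gamma J$. Here $(\epsilon_1,\epsilon_2)$ is $(1,1)$, $(-1,-1)$, $(-1,1)$, $(1,-1)$ for $d\equiv0,2,4,6 \bmod 8$.
\end{enumerate}
With $b^o:=Jb^*J^{-1}$, we require $[a,b^o]=0$ and the \emph{first-order condition} $[[D,a],b^o]=0$. The triple is \emph{finite} if $A$ and $H$ are finite dimensional. It is \emph{metric} if $A$ acts faithfully and $L(a):=\|[D,a]\|$ is a Lip-norm \cite{Rie98}.
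\end{definition}

For finite triples these are the axioms of \cite{Bar15}, for complex algebras. As in that paper, orientability is not imposed. For a metric triple, the set $\rB:=\{a=a^*\mid L(a)\le1\}$ is compact modulo $\R1$.

\begin{example}
The \emph{Dirac triple} $\cT_M$ has $A=\mathrm C(M)$ and $H=\mathrm L^2(M,S)$, where $S$ is the spinor bundle. Here $f^o=f$, and $\rB$ is the set of real $1$-Lipschitz functions. The smooth ones are dense in $\rB$.
\end{example}

If $A$ is nuclear, the two commuting actions make $\cT$ a cycle for a class $[D]\in KK(A^o\otimes A,\C)$. The \emph{intersection form} on $K_0(A)$ is
\[
q(x,y):=(x^o\times y)\otimes_{A^o\otimes A}[D]\in\Z .
\]
For a finite triple it is given on projections by $\mathrm{Tr}(\gamma p^op')$. We need the following form of Poincar\'e duality.

\begin{proposition}[\cite{CS84,Kas88}]\label{prop:PD}
For $\cT_M$, the Kasparov product with $[D]$ over one factor $\mathrm C(M)$ is an isomorphism from $K^*(M)$ onto the K-homology of $M$. If $\beta\in K^0(M\times M)$ is the push-forward of $1$ along the diagonal, then
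\[
(\beta\times y)\otimes_{\mathrm C(M)\otimes \mathrm C(M)}[D]=\pm y\qquad\text{for all }y\in K^*(M).
\]
\end{proposition}

Suppose that $K^1(M)=0$. The universal coefficient theorem then shows that $q$ identifies $K^0(M)$ with $\mathrm{Hom}(K^0(M),\Z)$. Thus $K^0(M)$ is free and $q$ is unimodular. By the Chern character, the rank of $K^0(M)$ is $\chi(M)$, and $\chi(M)\geq 2$.

\section{Convergence}\label{sec:conv}

Let $\cT$ and $\cT_n=(A_n,H_n,D_n,J_n,\gamma_n)$ be metric real spectral triples of the same KO-dimension, with $\cT_n$ finite. We write $L_n$ and $\rB_n$ for the Lip-norm of $\cT_n$ and its ball, and $\dH$ for Hausdorff distance.

\begin{definition}\label{def:conv}
We say that $\cT_n$ \emph{converges} to $\cT$ if there are ucp maps $\phi_n:A\to A_n$ and contractions $U_n:H\to H_n$ such that, for all $a,b\in A$ and $\xi\in H$:
\begin{itemize}
\item[(C1)] $\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|\to0$;
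\item[(C2)] $\dH(\phi_n(\rB),\rB_n)\to0$;
\item[(C3)] $\|U_n\xi\|\to\|\xi\|$ and $\|(D_n+i)^{-1}-U_n(D+i)^{-1}U_n^*\|\to0$;
\item[(C4)] $\|\phi_n(a)U_n\xi-U_na\xi\|\to0$;
\item[(C5)] $\|J_nU_n\xi-U_nJ\xi\|\to0$ and $\|\gamma_nU_n\xi-U_n\gamma\xi\|\to0$.
\end{itemize}
\end{definition}

\begin{notation}
We set $\cQ:=\prod\mathcal B(H_n)/\bigoplus\mathcal B(H_n)$ and write $\cK$ for the compact operators on $H$. By (C3), $U_n^*U_n\to1$ strongly. Hence $\iota(k):=[U_nkU_n^*]$ defines an injective $^*$-homomorphism $\iota:\cK\to\cQ$. Since $(x+i)^{-1}$ generates $\mathrm C_0(\R)$, we have
\begin{equation}\label{eq:calculus}
[h(D_n)]=\iota(h(D))\qquad\text{for all }h\in \mathrm C_0(\R).
\end{equation}
\end{notation}

In the rest of this section $\cT=\cT_M$. For $x\in M$, normalize $U_n\xi$, where $\xi$ is a unit spinor supported in a ball about $x$ whose radius shrinks slowly with $n$. By (C3) and (C4) this gives unit vectors $\xi_{x,n}\in H_n$ with
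\begin{equation}\label{eq:local}
\|\phi_n(f)\xi_{x,n}-f(x)\xi_{x,n}\|\to0\qquad\text{for all }f\in \mathrm C(M).
\end{equation}
For $\delta>0$, choose distinct points $x_j$ and a finite partition of unity $(h_j)$, with $h_j$ supported in the $\delta$-ball about $x_j$. We obtain ucp maps
\begin{equation}\label{eq:symbol}
\Psi_n^\delta:A_n\to \mathrm C(M),\qquad \Psi^\delta_n(b):=\sum_j\langle b\xi_{x_j,n},\xi_{x_j,n}\rangle h_j ,
\end{equation}
which satisfy $\limsup_n\sup_{f\in\rB}\|\Psi_n^\delta\phi_n(f)-f\|\le\delta$.

\subsection{Comparison with the spectral propinquity}

The next proposition shows that Definition~\ref{def:conv} adds nothing to the spectral propinquity \cite{Lat22} except compatibility with $J$ and $\gamma$. We use tunnels, their extent and their separation as defined in \cite[Section 1]{Lat26a}. Convergence in the spectral propinquity means that there are tunnels whose extents tend to zero, and along which the separations of $(e^{itD_n})$ and $(e^{itD})$ tend to zero on every interval $[0,t_0]$. Write $\mathsf{DN}(\xi):=\|\xi\|+\|D\xi\|$, and let $\rW$ and $\rW_n$ be the unit balls of $\mathsf{DN}$ and $\mathsf{DN}_n$. They are compact.

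\begin{proposition}\label{prop:prop}
Maps $\phi_n,U_n$ satisfying \textup{(C1)--(C4)} exist if and only if $(A_n,H_n,D_n)$ converges to the Dirac triple in the spectral propinquity. In that case $(A_n,L_n)\to(\mathrm C(M),L)$ in complete Gromov--Hausdorff distance \cite{Ker03}.
\end{proposition}

\begin{proof}
Assume (C1)--(C4). Take Stinespring dilations $\phi_n=V_n^*\pi_n(\cdot)V_n$ and set $N_n(a,b):=\|\pi_n(a)V_n-V_nb\|$. For self-adjoint $a$ we have
\[
\|\phi_n(a)-b\|\le N_n(a,b)\le\|\phi_n(a)-b\|+\|\phi_n(a^2)-\phi_n(a)^2\|^{1/2}.
\]
The last term tends to zero uniformly on $\rB$. By (C2) there are therefore $\delta_n\to0$ such that
\[
\tilde L_n(a,b):=\max\{L(a),L_n(b),N_n(a,b)/\delta_n\}
\]
is a Leibniz Lip-norm on $A\oplus A_n$ with quotients $L$ and $L_n$. A matrix state $\mu$ of $A_n$ is within $\delta_n$ of $\mu\phi_n$. A matrix state $\mu$ of $A$ is within $\delta_n+\delta+o(1)$ of $\mu\Psi_n^\delta$. This gives convergence in complete Gromov--Hausdorff distance, and it shows that the extent of this tunnel tends to zero.

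Let $h\in \mathrm C_c(\R,[0,1])$ equal $1$ on $[-R,R]$, and apply \eqref{eq:calculus} to $h(x)$ and $xh(x)$. For $\xi\in\rW$ and $\eta\in\rW_n$, the vectors $h(D_n)U_n\xi$ and $h(D)U_n^*\eta$ have graph norm at most $1+o(1)$. The first is within $1/R+o(1)$ of $U_n\xi$, and the image of the second under $U_n$ is equally close to $\eta$. Hence
\begin{equation}\label{eq:graph}
\dH(U_n\rW,\rW_n)\to0 .
\end{equation}
Using $e^{itx}h(x)$, we see likewise that $e^{itD_n}U_n-U_ne^{itD}\to0$ uniformly on $\rW$, locally uniformly in $t$.

Choose $\ve_n\to0$ larger than the distance in \eqref{eq:graph}, than $\sup_{\rW}\|U_n^*U_n\xi-\xi\|$, and than $\delta_n+\sup_{\rB\times\rW}\|\phi_n(a)U_n\xi-U_na\xi\|$. Give $\C\oplus\C$ the Lip-norm $|z-w|/2\ve_n$, and give the module $H\oplus H_n$ the norm
\[
\mathsf{TN}(\xi,\eta):=\max\{\mathsf{DN}(\xi),\mathsf{DN}_n(\eta),\|U_n\xi-\eta\|/\ve_n\},
\]
whose quotients are $\mathsf{DN}$ and $\mathsf{DN}_n$. On its unit ball we have
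\[
\|U_na\xi-b\eta\|\le\ve_n(\tilde L_n(a,b)+\|b\|),\qquad|\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle|\le3\ve_n .
\]
These estimates give the two Leibniz inequalities for a metrical tunnel. Moreover, $|\langle\xi,e^{itD}\xi'\rangle-\langle\eta,e^{itD_n}\eta'\rangle|\le 3\ve_n+o(1)$ on this ball, so the separations tend to zero.

Conversely, suppose that tunnels with extents $\ve_n\to0$ and separations tending to zero are given. Call $a\in A$ and $b\in A_n$ \emph{partners of size $s$} if they are the images of one self-adjoint element of Lip-norm at most $s$. Define partners $\xi\in H$, $\eta\in H_n$ in the same way. Every element of $\rB$, $\rB_n$, $\rW$ or $\rW_n$ has a partner of size $1$. The definition of the extent and the inner Leibniz inequality give
\begin{equation}\label{eq:partners}
\big|\|a\|-\|b\|\big|\le\ve_ns,\qquad|\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle|\le4\ve_nss'.
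\end{equation}
Linear combinations and Jordan, Lie and module products of partners of bounded size are again such partners. So the passage to partners defines a unital $^*$-homomorphism $A\to\prod A_n/\bigoplus A_n$. Let $(\phi_n)$ be a ucp lift \cite{CE76}. Orthonormalizing partners of a slowly growing number of eigenvectors of $D$ gives partial isometries $U_n$. By \eqref{eq:partners} and compactness, $\|b-\phi_n(a)\|$ and $\|\eta-U_n\xi\|$ tend to zero uniformly over partners of size $1$. This proves (C1), (C2), (C4), \eqref{eq:graph} and the first half of (C3).

For $\xi\in\rW$, the separation provides $\eta_n\in\rW_n$ such that
\[
\langle\eta_n,e^{itD_n}\eta'\rangle-\langle\xi,e^{itD}\xi'\rangle\to0
\]
for each $t\ge0$, uniformly over partners $\xi',\eta'$ of size $1$. Let $\tilde\eta_n$ be a partner of $\xi$ of size $1$. Taking $t=0$ and $\eta'=(\eta_n-\tilde\eta_n)/2$, we find from \eqref{eq:partners} that $\eta_n-\tilde\eta_n\to0$. Thus $U_n^*e^{itD_n}U_n\to e^{itD}$ weakly. Hence $e^{itD_n}U_n-U_ne^{itD}\to0$ strongly, and the same holds for the resolvents.

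Finally, let $P$ be the spectral projection of $D$ for $[-R,R]$. Then
\[
U_nPU_n^*(D_n+i)^{-1}=U_nP(D+i)^{-1}U_n^*+o(1)
\]
in norm. Since $(D_n+i)^{-1}$ maps the unit ball into $2\rW_n$, \eqref{eq:graph} gives $\|(1-U_nPU_n^*)(D_n+i)^{-1}\|\le2/R+o(1)$. This proves (C3).
\end{proof}

\subsection{A criterion for convergence}

Only an upper bound for the Lip-norms has to be checked, because a lower bound can be enforced by states of high energy.

\begin{proposition}\label{prop:criterion}
Let $\cT_n$ be finite real spectral triples, not necessarily metric, with maps $\phi_n,U_n$ satisfying \textup{(C1)} and \textup{(C3)--(C5)} for $\cT_M$. Assume that $\limsup_n\|[D_n,\phi_n(f)]\|\le1$ for all $f$ in a dense subset of $\rB$. Then there are finite real spectral triples $\cT_n'$ over $A_n$ such that the sums $\cT_n\oplus\cT_n'$, with the diagonal action of $A_n$, are metric and converge to $\cT_M$.
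\end{proposition}

\begin{proof}
Fix $\delta$, $x_j$ and $h_j$ as in \eqref{eq:symbol}, and write $\xi_j:=\xi_{x_j,n}$. Let $Y_n$ be a faithful finite dimensional representation of $A_n$. Consider the isometry
\[
V:Y_n\to\bigoplus_jH_n\otimes Y_n,\qquad V\eta:=\big(\xi_j\otimes\phi_n(h_j)^{1/2}\eta\big)_j ,
\]
where $A_n$ acts on the target through the factors $H_n$. Let $R$ be the direct sum of $V/\delta$ and of the operators $|\xi_i\rangle\langle\xi_j|/\mathrm{dist}(x_i,x_j)$ on $H_n$, for $i\ne j$. Set $N_n(b):=\|bR-Rb\|$.

For $f\in\rB$, \eqref{eq:local} and (C1) give
\[
\|\phi_n(f)V-V\phi_n(f)\|^2=\Big\|\phi_n\Big(\sum_jh_j(f(x_j)-f)^2\Big)\Big\|+o(1)\le\delta^2+o(1).
\]
The commutators with the other summands of $R$ have norm at most $1+o(1)$. By compactness, $\sup_{\rB}N_n\circ\phi_n\le1+o(1)$.

Conversely, let $b=b^*$ and $N_n(b)\le1$. The numbers $b_j:=\langle b\xi_j,\xi_j\rangle$ satisfy $|b_i-b_j|\le\mathrm{dist}(x_i,x_j)$, so $b_j=f(x_j)$ for some $f\in\rB$. We have $V^*bV=\phi_n(\sum_jb_jh_j)$ and $\|b-V^*bV\|\le\delta$. Hence $\|b-\phi_n(f)\|\le2\delta$. The same identities show that $N_n(b)=0$ only for scalar $b$.

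Now let $\delta=\delta_n\to0$ so slowly that $\sup_{\rB}N_n\circ\phi_n\le1+o(1)$ still holds. Let $Z:=R+R^*$ act on the direct sum $Y'$ of the source and the target of $R$. Choose a nonzero eigenvalue $\lambda$ of $D$, and put $S_0:=\ker(D^2-\lambda^2)$ and $\Gamma:=\lambda^{-1}D|_{S_0}$. On $Y'\otimes S_0\otimes\overline{Y'}$, with $A_n$ acting on the first factor, define
\begin{gather*}
D_n':=Z\otimes\Gamma\otimes1+1\otimes\Gamma\otimes\overline Z+(2\|Z\|+n)\,1\otimes\Gamma\otimes1,\\
\gamma_n':=1\otimes\gamma\otimes1,\qquad J_n'(\eta\otimes\psi\otimes\overline{\eta'}):=\eta'\otimes J\psi\otimes\overline\eta .
\end{gather*}
This is a finite real spectral triple with $|D_n'|\ge n$ and $\|[D_n',b]\|=N_n(b)$ for self-adjoint $b$. Adding it does not affect (C1) or (C3)--(C5). The new Lip-norm is $\max\{\|[D_n,\cdot]\|,N_n\}$. Its ball lies within $2\delta_n$ of $\phi_n(\rB)$, and it contains $\phi_n(f)/(1+o(1))$ for every $f$ in the dense subset. Compactness of $\rB$ modulo scalars gives (C2).
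\end{proof}

\section{The obstruction}\label{sec:obstruction}

In this section $\cT$ is any metric real spectral triple over a nuclear $\mathrm C^*$-algebra $A$, and we assume that it is the limit of finite triples $\cT_n$. We set $C:=A^o\otimes A$, and $X$ denotes a compact metrizable space.

By (C1), the maps $\phi(a):=[\phi_n(a)]$ and $\phi^o(a^o):=[\phi_n(a)^o]$ are commuting $^*$-homomorphisms into $\cQ$. They commute with $\Gamma:=[\gamma_n]$. Let $\Phi:C\to\cQ$ be their product, and set $\Phi_\pm:=\Phi\cdot(1\pm\Gamma)/2$. We identify $K^*(X)$ with $K_*(\mathrm C(X)\otimes\cK)$.

\begin{lemma}\label{lem:index}
For every $z\in K_*(\mathrm C(X)\otimes C)$, the following holds in $K_*(\mathrm C(X)\otimes\cQ)$:
\[
(\id\otimes\iota)_*(z\otimes_C[D])=(\id\otimes\Phi_+)_*z-(\id\otimes\Phi_-)_*z .
\]
\end{lemma}

\begin{proof}
Let $g:=\frac2\pi\arctan$ and $G:=[g(D_n)]$. By \eqref{eq:calculus}, (C4) and (C5), we have $G^2-1\in\iota(\cK)$ and
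\[
G\iota(k)=\iota(g(D)k),\qquad\Phi(c)\iota(k)=\iota(ck),\qquad\Gamma\iota(k)=\iota(\gamma k).
\]
So $I:=\iota(\cK)$ is an ideal in the separable unital $\mathrm C^*$-algebra $B$ generated by $I$, $G$, $\Gamma$ and $\Phi(C)$.

We claim that $[G,\Phi(C)]\subseteq I$. Let $a\in\rB$. By (C2) we can write $\phi(a)=[a_n]$ with $a_n\in\rB_n$. Since $g'(x)=\frac1\pi\int e^{itx-|t|}dt$, Duhamel's formula gives $\|[g(D_n/R),a_n]\|\le1/R$. The function $g-g(\cdot/R)$ belongs to $\mathrm C_0(\R)$, so $[G,\phi(a)]$ is within $1/R$ of $I$ for every $R$. The same argument applies to $a_n^o$, and the claim follows.

Consider the Hilbert $\mathrm C([0,1],B)$-module $\{\zeta\in \mathrm C([0,1],B)\mid\zeta(0)\in I\}$, graded by left multiplication with $\Gamma$. Elements of $I$ act on it by compact operators, so $\Phi$ and $G$ make it a Kasparov module. Its fibre at $0$ represents $\iota_*[D]$. Its fibre at $1$ is $B$, on which all operators are compact, so it represents $[\Phi_+]-[\Phi_-]$. These two classes in $KK(C,B)$ therefore agree. Take the product with $z$ and map $B$ into $\cQ$.
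\end{proof}

\begin{lemma}\label{lem:injective}
The map $(\id\otimes\iota)_*:K^*(X)\to K_*(\mathrm C(X)\otimes\cQ)$ is injective.
\end{lemma}

\begin{proof}
Replacing $X$ by $X\times S^1$ reduces the even case to the odd one. Let $u\in \mathrm M_k(\mathrm C(X))$ be a unitary whose class is in the kernel. The image under $\iota$ of a projection of rank one is represented by projections $p_n$ of rank one. After enlarging $k$, the unitary represented by $w_n:=u\otimes p_n+1\otimes(1-p_n)$ is a product $e^{ih_1}\cdots e^{ih_l}$, with self-adjoint $h_j\in \mathrm M_k(\mathrm C(X)\otimes\cQ)$. Lift the $h_j$ to self-adjoint elements $(h_{j,n})_n$. Then $\|w_n-e^{ih_{1,n}}\cdots e^{ih_{l,n}}\|\to0$. For large $n$, the class of $w_n$ in $K_1(\mathrm C(X)\otimes\mathcal B(H_n))=K^1(X)$ thus vanishes, and this class is $[u]$.
\end{proof}

For a projection $p$ over $A$ and large $n$, the element $\phi_n(p)$ is close to a projection over $A_n$. In this way every $x\in K_0(A)$ determines classes $\phi_{n*}x\in K_0(A_n)$, unique up to finitely many $n$. Let $q_n$ be the intersection form of $\cT_n$.

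\begin{theorem}\label{thm:obstruction}
The following statements hold.
\begin{enumerate}
\item For all $\beta\in K_*(\mathrm C(X)\otimes A^o)$ and $y\in K_1(A)$, we have $(\beta\times y)\otimes_C[D]=0$.
\item For all $x,y\in K_0(A)$, we have $q(x,y)=q_n(\phi_{n*}x,\phi_{n*}y)$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mathcal A:=\prod A_n/\bigoplus A_n\subseteq\cQ$. A unitary over $\mathcal A$ lifts to a sequence of unitaries $e^{ih_n}$ with $\|h_n\|\le\pi$, so $K_1(\mathcal A)=0$. The algebra $\mathcal A$ commutes with $\phi^o(A^o)$ and with $\Gamma$. Hence $\Phi_\pm$ factor through $\id\otimes\phi:A^o\otimes A\to A^o\otimes\mathcal A$. This map sends $\beta\times y$ to $\beta\times\phi_*y=0$. Now apply Lemmas~\ref{lem:index} and~\ref{lem:injective}.

(2) Use Lemma~\ref{lem:index} with $X$ a point and $z=x^o\times y$, and apply the rank homomorphism $K_0(\cQ)\to\prod\Z/\bigoplus\Z$.
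\end{proof}

\section{Finite correspondences}\label{sec:corr}

We now prepare the converse. For an operator-valued one-form $\Theta$ on $M$, let $\|\Theta\|$ be the supremum of $\|\Theta_v\|$ over unit tangent vectors $v$. We also set
\[
\|\Theta\|_c:=\sup_{p\in M}\Big\|\sum_{\alpha=1}^d\Theta_{v_\alpha}\otimes c(v_\alpha)\Big\|\le d\,\|\Theta\|,
\]
where $(v_\alpha)$ is an orthonormal basis of $T_pM$ and $c$ is Clifford multiplication on $S$. Fix a finite set $\cF\subset \mathrm C^\infty(M,\R)$ and $\ve\in(0,1)$.

\begin{definition}
An \emph{$(\cF,\ve)$-correspondence} consists of a finite dimensional $\mathrm C^*$-algebra $F$, a ucp map $\phi:\mathrm C(M)\to F$, a number $m\ge1/\ve$, and a graded Hermitian vector bundle $\cE$ of finite rank over $M$. The bundle carries a unital even action of $F$, an even unitary connection $\nabla$, an odd self-adjoint endomorphism $T$ and an even unit section $e$, all smooth. With $P:=|e\rangle\langle e|$, we require for all $f,g\in\cF$:
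\begin{itemize}
\item[(M1)] $\|\phi(fg)-\phi(f)\phi(g)\|\le\ve$;
\item[(M2)] $\|T^2-m^2(1-P)\|\le\ve m^2$, $\ \|\nabla T\|\le\ve m^2$, $\ \|Te\|\le\ve$, $\ \|\nabla e\|\le\ve$;
\item[(M3)] $\|[T,\phi(f)]\|\le\ve$, $\ \|\phi(f)e-fe\|\le\ve/m$, $\ \|\nabla\phi(f)\|_c\le L(f)+\ve$.
\end{itemize}
\end{definition}

\subsection{Localization}

We first solve the problem in infinite dimensions, without any topological hypothesis. The essential feature is that the representation $\pi$ below is independent of the base point, while the connection form is bounded. This will allow us to perturb $\pi$ in norm.

\begin{proposition}\label{prop:local}
There are a graded separable Hilbert space $E$, a unital even representation $\pi$ of $\mathrm C(M)$ on $E$, a number $m\ge1/\ve$, and data $\nabla=\mathrm d+\omega$, $T$, $e$ as above on the trivial bundle $M\times E$, with $\omega$ and $T$ bounded and norm-smooth, such that:
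\begin{enumerate}
\item \textup{(M2)} and \textup{(M3)} hold with $\pi$ in place of $\phi$;
\item $T^2=m^2(1-P)$ and $\nabla e=0$;
\item $[T_p,\pi(f)]$ is compact for all $p\in M$ and $f\in \mathrm C(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Nash's theorem, we may assume that $M\subset\R^N$ isometrically. On a tubular neighbourhood $\Omega$, let $\tilde f$ be the composition of $f$ with the nearest point retraction. We take $\Omega$ so thin that $|\mathrm d\tilde f|\le L(f)+\ve/2$ for $f\in\cF$. Let $E:=\mathrm L^2(\Omega,\Lambda^*\C^N)$, graded by the parity of the degree, and let $\pi(f)$ be multiplication by $\tilde f$.

Choose $\rho,\zeta\in \mathrm C_c^\infty(\Omega,[0,1])$ such that $\rho=1$ near $M$, $\zeta=1$ near the support of $\rho$, and $\rho':=(1-\rho^2)^{1/2}$ is smooth. Below, $\lambda$ is a large parameter, and constants $C$ are independent of $\lambda$ and $p$.

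\emph{Step 1: the spectral gap.} Let $c_j$ and $\hat c_j$ be the difference and the sum of exterior and interior multiplication by the $j$-th basis vector. Set $\slashed\partial:=\sum c_j\partial_j$ and $\hat c(v):=\sum v_j\hat c_j$, and define
\[
\mathsf K:=\zeta\slashed\partial\zeta,\qquad B_p:=\mathsf K+\lambda\hat c(x-p)\quad(p\in M).
\]
The symmetric operator $\mathsf K$ has compactly supported coefficients, so it is essentially self-adjoint on $\mathrm C_c^\infty$ \cite[Section 10.2]{HR00}. The operators $B_p$ are odd, commute with complex conjugation and share the domain of $\mathsf K$. If $\mathsf N$ denotes the degree operator, then $B_p^2=\mathsf K^2+\lambda^2|x-p|^2+\lambda\zeta^2(2\mathsf N-N)$. Hence
\begin{equation}\label{eq:energy}
\|\mathsf K\psi\|^2+\lambda^2\||x-p|\psi\|^2\le\|B_p\psi\|^2+N\lambda\|\psi\|^2 .
\end{equation}
On the support of $\rho$, the operator $B_p$ agrees with $\slashed\partial+\lambda\hat c(x-p)$ on $\R^N$. The square of the latter is a harmonic oscillator with spectrum $2\lambda\mathbb N_0$, and its kernel is spanned by the normalized Gaussian function $g_p\propto e^{-\lambda|x-p|^2/2}$. We apply this to $\rho\psi$, and \eqref{eq:energy} to $\rho'\psi$, in the localization identity
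\[
\|B_p\rho\psi\|^2+\|B_p\rho'\psi\|^2=\|B_p\psi\|^2+\|[\mathsf K,\rho]\psi\|^2+\|[\mathsf K,\rho']\psi\|^2 .
\]
For large $\lambda$ this gives
\[
\|B_p\psi\|^2\ge(2\lambda-C)\|\psi\|^2-2\lambda|\langle\psi,\rho g_p\rangle|^2 .
\]
The spectral subspace of $B_p^2$ for $[0,\lambda]$ thus has dimension at most one. Since $\|B_p\rho g_p\|\to0$ and $\|\rho g_p\|\to1$, the projection of $\rho g_p$ onto it is nonzero. Let $e_p$ be the normalization of this projection. It is even, real and smooth in $p$. As $B_p$ is odd, $B_pe_p=0$, and $|B_p|\ge\sqrt\lambda$ on $e_p^\perp$.

\emph{Step 2: the sign.} Let $s_p:=\mathrm{sgn}(B_p)$, so that $s^2=1-P$. For $z=\pm\sqrt\lambda/2+it$, the resolvent $R(z):=(B_p-z)^{-1}$ has norm at most $1/|z|$, and
\[
s_p=\frac1{2\pi}\sum_\pm\mathrm{p.v.}\int_\R R(z)\,dt
\]
strongly. Let $\mathfrak d$ be a derivative in $p$, or the commutator with a bounded operator that preserves the domain, and suppose that $\mathfrak dB$ is bounded. Then
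\begin{equation}\label{eq:sign}
\mathfrak ds=-\frac1{2\pi}\sum_\pm\int_\R R(z)(\mathfrak dB)R(z)\,dt,\qquad\|\mathfrak ds\|\le2\lambda^{-1/2}\|\mathfrak dB\| ,
\end{equation}
with a norm convergent integral. In particular, $s$ is norm-smooth.

For smooth $f$ we have $[B_p,\tilde f]=\zeta^2\sum c_j\partial_j\tilde f$, so $\|[s,\tilde f]\|\le C\lambda^{-1/2}$. Since $\slashed\partial\zeta^2=\mathsf K+[\slashed\partial,\zeta]\zeta$, the operator $\zeta^2R(z)$ is compact by Rellich's lemma. Hence $[s_p,\tilde f]$ is compact. Furthermore, \eqref{eq:energy} and $|\tilde f(x)-f(p)|\le C|x-p|$ give
\begin{equation}\label{eq:conc}
\|(\tilde f-f(p))e_p\|\le C\lambda^{-1/2}.
\end{equation}

\emph{Step 3: the connection.} Put $a:=\lambda^{-3/4}$, and let $\tau_j$ be the translation of the $j$-th variable by $a$. Set
\[
\Delta_j:=\frac{\tau_j-\tau_j^{-1}}{2a},\qquad A_j:=\frac{\tau_j+\tau_j^{-1}}2,\qquad\omega_j:=\rho\Delta_j\rho .
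\]
For $v\in T_pM\subset\R^N$, let $\nabla^0_v:=\partial_v+\sum v_j\omega_j$, where $\partial_v$ acts on the variable $p$. This connection is even, unitary and real.

The self-adjoint operators $\Theta_j:=[\omega_j,\tilde f]$ equal $\rho^2(\partial_j\tilde f)A_j+O(a)$. The contractions $A_j$ commute with each other, and they commute with fixed functions in $\mathrm C_c^\infty(\Omega)$ up to $O(a)$. Therefore
\[
[\Theta_j,\Theta_l]=O(a),\qquad\sum_j\Theta_j^2\le\sup|\mathrm d\tilde f|^2+O(a).
\]
Completing $(v_\alpha)$ to an orthonormal basis of $\R^N$ shows that $\sum_\alpha\Theta_{v_\alpha}^2\le\sum_j\Theta_j^2$. The Clifford relations now give
\begin{equation}\label{eq:sharp}
\|\nabla^0\pi(f)\|_c\le L(f)+\ve/2+o(1).
\end{equation}

Next, $[\Delta_j,x_l]=\delta_{jl}A_j$ yields
\[
\nabla^0_vB=\sum_jv_j\big(\lambda\hat c_jY_j+[\omega_j,\mathsf K]\big),\qquad Y_j:=\rho A_j\rho-1 .
\]
Here $[\omega_j,\mathsf K]=\rho\Delta_j[\rho,\slashed\partial]+[\rho,\slashed\partial]\Delta_j\rho$ has norm at most $C\lambda^{3/4}$. By \eqref{eq:energy},
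\[
\|Y_j\psi\|\le a\|\partial_j(\rho\psi)\|+\|(1-\rho^2)\psi\|\le Ca\big(\|B_p\psi\|+\sqrt\lambda\|\psi\|\big).
\]
Thus $\|Y_jR(z)\|\le\min\{Ca,2/|z|\}\le Ca^{1/2}|z|^{-1/2}$. Inserting this into \eqref{eq:sign}, we obtain
\[
\|\nabla^0s\|\le C\lambda a^{1/2}\lambda^{-1/4}+C\lambda^{1/4}\le C\lambda^{3/8}.
\]
For a unit vector $v$, the same estimates give $\|B\nabla^0_ve\|=\|(\nabla^0_vB)e\|\le C\lambda^{3/4}$. Since $e$ and $\nabla^0$ are real, $\nabla^0_ve\perp e$. The spectral gap and \eqref{eq:energy} then imply
\begin{equation}\label{eq:de}
\|\nabla^0_ve\|\le C\lambda^{1/4},\qquad\||x-p|\nabla^0_ve\|\le C\lambda^{-1/4}.
\end{equation}

Finally, set $\omega'_v:=|e\rangle\langle\nabla^0_ve|-|\nabla^0_ve\rangle\langle e|$ and $\nabla:=\nabla^0+\omega'$. Then $\nabla e=0$ and $\|\nabla s\|\le C\lambda^{3/8}$. By \eqref{eq:conc} and \eqref{eq:de}, we have $\|[\omega',\tilde f]\|\le C\lambda^{-1/4}$, so \eqref{eq:sharp} also holds for $\nabla$. Take $m:=\lambda^{7/16}$ and $T:=ms$. The quantities $\|[T,\tilde f]\|$, $m\|(\tilde f-f(p))e_p\|$ and $m^{-2}\|\nabla T\|$ are all $O(\lambda^{-1/16})$. The proposition follows by taking $\lambda$ large.
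\end{proof}

\subsection{Reduction to finite dimensions}

The hypothesis on $K^1(M)$ enters through the following lemma.

\begin{lemma}\label{lem:AF}
Assume that $K^1(M)=0$. For every finite set $\mathcal G\subset \mathrm C(M)$ and every $\delta>0$, there are points $x_1,\dots,x_k\in M$ and a finite dimensional unital $\mathrm C^*$-subalgebra $F_0\subseteq \mathrm M_{k+1}(\mathrm C(M))$ such that
\[
\sigma(f):=\mathrm{diag}(f,f(x_1),\dots,f(x_k))
\]
is within $\delta$ of $F_0$ for all $f\in\mathcal G$.
\end{lemma}

\begin{proof}
Choose a sequence $(y_n)$ in $M$ all of whose tails are dense. Let $B$ be the inductive limit of the algebras $\mathrm M_{2^n}(\mathrm C(M))$ under the maps $b\mapsto\mathrm{diag}(b,b(y_n))$. By \cite{Goo92}, $B$ is simple and has real rank zero. Clearly $K_1(B)=0$.

On $K^0(M)=\Z\oplus\tilde K^0(M)$, the connecting maps double the rank and fix the second summand. Every class of sufficiently large rank is represented by a vector bundle. Hence $K_0(B)=\Z[\frac12]\oplus\tilde K^0(M)$, and a nonzero element is positive exactly when its first coordinate is strictly positive. Since $\tilde K^0(M)$ is free, this is a simple dimension group. By \cite{EHS80} it is the ordered $K_0$-group of a simple unital AF algebra, with the same order unit.

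Simple unital AH algebras of real rank zero whose spectra have bounded dimension are determined up to isomorphism by $(K_0,K_0^+,[1],K_1)$ \cite{EG96,Dad95,Gon97}. Therefore $B$ is AF. Approximate $\mathcal G$ by a finite dimensional unital subalgebra of $B$, and perturb its matrix units into some $\mathrm M_{2^n}(\mathrm C(M))$. The image of $f$ in that algebra has the form $\sigma(f)$.
\end{proof}

The next lemma is a version with estimates of the usual construction of an index bundle.

\begin{lemma}\label{lem:cut}
Let a finite dimensional $\mathrm C^*$-algebra $F$ act unitally and evenly on a graded separable Hilbert space $E$. Let $(T_p)_{p\in M}$ be a norm-smooth family of odd self-adjoint operators such that $T_p^2-m^2$ and $[T_p,b]$ are compact for all $b\in F$. Then there are smooth families $Q_l$ of even projections of finite rank, commuting with $F$, such that
\[
\sup_l\|\mathrm dQ_l\|<\infty,\qquad\sup_p\|[Q_{l,p},T_p]\|\to0 ,
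\]
and $Q_{l,p}\xi\to\xi$ uniformly for $(p,\xi)$ in compact subsets of $M\times E$.
\end{lemma}

\begin{proof}
Let $T^F$ be the average of $wTw^*$ over the unitary group of $F$. It commutes with $F$, and $T-T^F$ is a continuous family of compact operators. The restriction $u:E^+\to E^-$ of $m^{-1}T^F$ is unitary modulo compact operators.

Choose projections $q_l\nearrow1$ of finite rank on $E^-$ which commute with $F$, and put $v_l:=(1-q_l)u$. Since $uu^*-1$ is compact, $v_lv_l^*-(1-q_l)\to0$ uniformly in $p$. For large $l$, the projection onto the finite dimensional kernel of $v_l$ is therefore
\[
Q_l^+:=1-v_l^*(v_lv_l^*)^{-1}v_l ,
\]
where the inverse is taken on $(1-q_l)E^-$. Set $Q_l:=Q_l^+\oplus q_l$. The formula shows that $Q_l$ is smooth, with derivative bounded independently of $l$, and that $Q_l\to1$ in the stated sense. Moreover, $(1-q_l)uQ_l^+=0$ and
\[
q_lu(1-Q_l^+)=q_l(uu^*-1)(1-q_l)(v_lv_l^*)^{-1}v_l\to0 .
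\]
Hence $[Q_l,T^F]\to0$ uniformly, and $[Q_l,T-T^F]\to0$ by compactness.
\end{proof}

\begin{proposition}\label{prop:corr}
If $K^1(M)=0$, there is an $(\cF,\ve)$-correspondence whose algebra has exactly $\chi(M)$ simple summands.
\end{proposition}

\begin{proof}
Since $\ve$ is arbitrary, it is enough to construct an $(\cF,6\ve)$-correspondence. Start from the data of Proposition~\ref{prop:local}.

\emph{Step 1: a finite dimensional algebra.} Apply Lemma~\ref{lem:AF} to $\cF$ and the products of two of its elements. The number $\delta$ is chosen now, after $m$ and $\omega$. Let $\mathbb E:\mathrm M_{k+1}(\mathrm C(M))\to F_0$ be a ucp conditional expectation, which exists by Arveson's extension theorem. Then $\|\mathbb E\sigma(f)-\sigma(f)\|\le2\delta$ for these functions.

Pick $x_0\in M$ and a finite set $X\subset M$ containing $x_0,\dots,x_k$. Since $M$ is connected, we can arrange that any two points of $X$ are joined by a chain in $X$ along whose steps every $f\in\cF$ changes by at most $\ve/m$. Set
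\[
F:=F_0\oplus \mathrm C(X),\qquad\phi(f):=(\mathbb E\sigma(f),f|_X),\qquad E':=(E\otimes\C^{k+1})\oplus\C^k ,
\]
where the last summand is odd. The algebra $F_0$ acts on the first summand through $\pi$, and $\mathrm C(X)$ acts on the second by evaluation at $x_1,\dots,x_k$. Define $\nu_p:\C^k\to E\otimes\C^{k+1}$ by $\nu_p\eta:=e_p\otimes(0,\eta)$, and put
\[
T':=T\otimes1+m(\nu+\nu^*),\qquad\nabla':=(\nabla\otimes1)\oplus\mathrm d,\qquad e':=e\otimes(1,0).
\]
Then $T'^2=m^2(1-P')$, $\nabla'e'=0$ and $\nabla'\nu=0$, so (M2) holds. The commutators $[T'_p,b]$ with $b\in F$ are compact.

If $\mathbb E\sigma(f)$ is replaced by $\sigma(f)$, then $\phi(f)$ commutes with $\nu$ and is scalar on each copy of $E$ except the first. In that case (M3) reduces to Proposition~\ref{prop:local}. Undoing the replacement changes each norm in (M3) by at most $C\delta(m+\|\omega\|+1)$. For small $\delta$, conditions (M1)--(M3) therefore hold with $2\ve$ in place of $\ve$. We also require that $2\delta m\le\ve$.

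\emph{Step 2: finite rank.} Take $Q=Q_l$ from Lemma~\ref{lem:cut} for $T'$. Let $\cE$ be its range, with connection $\nabla^Q:=Q\nabla'Q$, endomorphism $QT'Q$ and section $Qe'/\|Qe'\|$. The form $\nabla'Q$ is bounded uniformly in $l$, and $Q(\nabla'Q)Q=0$. Hence
\begin{align*}
\nabla^Q(QT'Q)&=Q(\nabla'T')Q+O(\|[Q,T']\|),\\
\nabla^Q(Qe')&=Q(\nabla'Q)(1-Q)e'\to0 .
\end{align*}
Also $QT'Qe'\to0$ and $(QT'Q)^2-QT'^2Q\to0$. As $Q$ commutes with $F$, the operators $[T',\phi(f)]$ and $\nabla'\phi(f)$ are simply compressed by $Q$. For large $l$ we obtain an $(\cF,3\ve)$-correspondence. We denote its data again by $\nabla$, $T$ and $e$.

\emph{Step 3: the number of summands.} Let $\mathcal R$ be the Grothendieck group of finite dimensional representations of $F$. By the isotypical decomposition, the Grothendieck group of vector bundles with an action of $F$ is $\mathcal R\otimes K^0(M)$. A graded object has the class of its even part minus that of its odd part. We write $\cY^{\mathrm{op}}$ for $\cY$ with the grading reversed.

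Call an element of $\mathcal R$ \emph{negligible} if it is the class of a graded representation $Z$ with an odd self-adjoint operator $T_Z$ such that
\[
\|T_Z^2-m^2\|\le6\ve m^2,\qquad\|[T_Z,\phi(f)]\|\le6\ve\quad(f\in\cF).
\]
Taking direct sums and reversing gradings shows that the negligible elements form a subgroup $\mathcal N$. Two kinds of summands can be added to $\cE$, in any number, without violating (M1)--(M3) with $6\ve$:
\begin{itemize}
\item[(a)] $Z\otimes\mathcal W$ with the endomorphism $T_Z\otimes1$, for $Z$ as above and any graded bundle $\mathcal W$ with an even unitary connection;
\item[(b)] $\cY\oplus\cY^{\mathrm{op}}$ with $m$ times the flip, for any $F$-bundle $\cY$ with an $F$-linear unitary connection.
\end{itemize}
Indeed, on these summands the endomorphism and the action of $F$ are parallel.

Write $\mathsf p:=[\ev_{x_0}]$, and let $\kappa$ be the evaluation of $F_0$ at $x_0$. It is faithful on $F_0$, because $M$ is connected. Modulo $\mathcal N$ we have
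\begin{equation}\label{eq:relations}
[\ev_x]\equiv\mathsf p\quad(x\in X),\qquad[\kappa]\equiv(k+1)\mathsf p,\qquad[\cE_{x_0}]\equiv\mathsf p .
\end{equation}
For the first relation, use $m$ times the flip for each step of a chain. For the second, use $m$ times the flip between $\kappa$ and $\bigoplus_{j=0}^k\ev_{x_j}$. For the third, take $Z=\cE_{x_0}\oplus\ev_{x_0}^{\mathrm{op}}$ and
\[
T_Z:=T_{x_0}+m\big(|e_{x_0}\rangle\langle1|+|1\rangle\langle e_{x_0}|\big),
\]
and apply (M2) and (M3).

Let $r:=\chi(M)\ge2$, and let $W_2,\dots,W_r$ be a basis of $\tilde K^0(M)$. Then
\[
[\cE]=[\cE_{x_0}]\otimes1+\sum_{i=2}^rz_i\otimes W_i\qquad\text{with }z_i\in\mathcal R .
\]
By \eqref{eq:relations}, the faithful representation $\kappa\oplus\bigoplus_{x\in X}\ev_x$ of $F$ is congruent to a multiple of $\mathsf p$. Adding sufficiently many copies of it to the $z_i$, we find an integer $t$ and faithful representations $V_2,\dots,V_r$ with $[V_i]\equiv z_i+t\mathsf p$. Put $V_1:=V_2\oplus\ev_{x_0}$. Then $\mathsf p\equiv[V_1]-[V_2]$, so $[\cE_{x_0}]$ and all $z_i$ are congruent to integral combinations of $[V_1],\dots,[V_r]$.

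After adding summands of type (a), the bundle $\cE$ therefore has the same class as $\cE':=\bigoplus_{i=1}^rV_i\otimes\mathcal W_i$, for suitable graded bundles $\mathcal W_i$. Equality of classes gives an even unitary $F$-linear isomorphism
\[
\cE\oplus\cY\oplus\cY^{\mathrm{op}}\cong\cE'\oplus\cY'\oplus\cY'^{\,\mathrm{op}}
\]
for some $F$-bundles $\cY$ and $\cY'$. Since $V_1$ is faithful, we may enlarge both so that $\cY'$ is a trivial bundle whose fibre is a multiple of $V_1$. The left side is a correspondence by (b). On the right side, the action of $F$ extends to $F':=\bigoplus_{i=1}^r\mathcal B(V_i)$. Conditions (M1)--(M3) only involve the image of $\phi$, so we may replace $F$ by $F'$.
\end{proof}

\section{Finite approximations of a spin manifold}\label{sec:main}

A correspondence turns the Dirac triple into a real spectral triple over $F$. Let $\vartheta$ be the grading of $\cE$. On $\mathcal H:=\mathrm L^2(M,\cE\otimes S\otimes\overline\cE)$, with $F$ acting on the first factor, we define
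\[
\hat\gamma:=\vartheta\otimes\gamma\otimes\overline\vartheta,\qquad\hat J(\xi\otimes\psi\otimes\overline\eta):=(-1)^{|\xi||\eta|}\,\eta\otimes J\psi\otimes\overline\xi .
\]
Let $D_\nabla$ be the Dirac operator twisted by $\nabla$ and $\overline\nabla$, and set
\begin{gather*}
T_L:=T\otimes\gamma\otimes1,\qquad T_R:=\hat JT_L\hat J^{-1}=\epsilon_2\,\vartheta\otimes\gamma\otimes\overline T,\\
\cD:=D_\nabla+T_L+T_R .
\end{gather*}
The map $U\psi:=e\otimes\psi\otimes\overline e$ is an isometry $H\to\mathcal H$ with $\hat JU=UJ$ and $\hat\gamma U=U\gamma$.

\begin{lemma}\label{lem:product}
The data $(F,\mathcal H,\cD,\hat J,\hat\gamma)$ form a real spectral triple of KO-dimension $d$. For small $\ve$, and with a constant $C$ depending only on $d$, we have for $f\in\cF$:
\begin{gather*}
\|[\cD,\phi(f)]\|\le L(f)+2\ve,\qquad\|\phi(f)U-Uf\|\le\ve,\\
\|(\cD+i)^{-1}-U(D+i)^{-1}U^*\|\le C\ve .
\end{gather*}
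\end{lemma}

\begin{proof}
The operator $\cD$ is elliptic, self-adjoint and odd. The antiunitary $\hat J$ commutes with $D_\nabla$, exchanges $T_L$ and $T_R$, and satisfies $\hat J^2=\epsilon_1$ and $\hat J\hat\gamma=\epsilon_2\hat\gamma\hat J$. Since $F$ acts evenly, $b^o=1\otimes1\otimes\overline{b^*}$, and $T_R$ commutes with $F$. Thus
\[
[\cD,b]=\Big(\sum_\alpha\nabla_{v_\alpha}b\otimes c(v_\alpha)+[T,b]\otimes\gamma\Big)\otimes1 .
\]
This proves the first-order condition, and the first two estimates follow from (M3).

The operators $T_L$ and $T_R$ anticommute with each other and with Clifford multiplication. Their anticommutators with $D_\nabla$ therefore have norm at most $d\|\nabla T\|$. With $\Pi:=UU^*=P\otimes1\otimes\overline P$, condition (M2) gives
\[
\cD^2\ge T_L^2+T_R^2-2d\ve m^2\ge m^2(1-\Pi)-(2d+2)\ve m^2 .
\]
It also gives $\|\cD U-UD\|\le(2d+2)\ve$. So $\cD$ differs by a bounded operator of norm at most $C\ve$ from the self-adjoint operator $UDU^*\oplus(1-\Pi)\cD(1-\Pi)$. For small $\ve$, the second block is at least $m/2$ in absolute value. As $m\ge1/\ve$, the last estimate follows.
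\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected Riemannian spin manifold of even dimension $d\geq 2$. The following are equivalent:
\begin{enumerate}
\item The Dirac triple $\cT_M$ is a limit of finite metric real spectral triples.
\item It is a limit of such triples whose algebras have exactly $\chi(M)$ simple summands.
\item $K^1(M)=0$.
\end{enumerate}
Along any sequence as in \textup{(1)}, the algebras eventually have at least $\chi(M)$ simple summands. Along any sequence as in \textup{(2)}, the map $\phi_{n*}:K^0(M)\to K_0(A_n)$ is eventually an isomorphism which preserves the intersection forms.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1). By Proposition~\ref{prop:PD} and Theorem~\ref{thm:obstruction}(1) with $X=M$, every $y\in K^1(M)$ vanishes. This proves (3).

Now $K^0(M)$ is free of rank $\chi(M)$, and we define $\phi_{n*}$ on a basis. By Theorem~\ref{thm:obstruction}(2), the unimodular form $q$ is the pull-back of $q_n$ for large $n$. Hence the rank of $K_0(A_n)$, which is the number of simple summands, is at least $\chi(M)$. If equality holds, taking determinants shows that $\phi_{n*}$ is invertible over $\Z$.

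It remains to deduce (2) from (3). Choose smooth functions $f_1,f_2,\dots$ dense in $\rB$. Proposition~\ref{prop:corr} gives a $(\{f_1,\dots,f_n\},1/n)$-correspondence whose algebra $F$ has $\chi(M)$ summands. Consider the triple of Lemma~\ref{lem:product}.

Averaging $\nabla$ over the unitary group of $F$ gives an even unitary connection for which the action of $F$ is parallel. Let $\cD_0$ be the Dirac operator on $\mathcal H$ twisted by this connection and its conjugate. It commutes with $F$, $F^o$ and $\hat J$, and it anticommutes with $\hat\gamma$. The difference $W:=\cD-\cD_0$ is bounded. The spectral projection $P_\Lambda$ of $\cD_0$ for $[-\Lambda,\Lambda]$ has finite rank and commutes with $F$, $F^o$, $\hat J$ and $\hat\gamma$. Therefore
\[
(F,\ P_\Lambda\mathcal H,\ P_\Lambda\cD P_\Lambda,\ \hat J,\ \hat\gamma)
\]
is a finite real spectral triple. The compression does not increase the norms of commutators with $F$.

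As $\Lambda\to\infty$, we have $P_\Lambda WP_\Lambda\to W$ strongly. Since $(\cD+i)^{-1}$ is compact, the resolvent identity gives
\[
\|(\cD_0+P_\Lambda WP_\Lambda+i)^{-1}-(\cD+i)^{-1}\|\to0 .
\]
The restriction of the first resolvent to $P_\Lambda\mathcal H$ is the resolvent of $P_\Lambda\cD P_\Lambda$. Choose $\Lambda=\Lambda_n$ so large that this norm is at most $1/n$, and that $\|(1-P_\Lambda)U\xi\|\le1/n$ for the first $n$ vectors of a fixed basis of $H$.

Set $A_n:=F$, $\phi_n:=\phi$ and $U_n:=P_{\Lambda_n}U$. By (M1) and Lemma~\ref{lem:product}, conditions (C1) and (C3)--(C5) hold, and $\limsup_n\|[D_n,\phi_n(f_j)]\|\le1$ for every $j$. Proposition~\ref{prop:criterion} completes the proof without changing the algebras.
\end{proof}

By Proposition~\ref{prop:prop}, these triples also converge in the spectral propinquity and in complete Gromov--Hausdorff distance. The proof gives no rate of convergence, because Lemma~\ref{lem:AF} is not quantitative.

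\subsection{The case of spheres, four-manifolds and groups}

\begin{corollary}
The following statements hold for every Riemannian metric and every spin structure.
\begin{enumerate}
\item Every even-dimensional sphere is a limit of finite real spectral triples over algebras of the form $\mathrm M_a(\C)\oplus \mathrm M_b(\C)$. No other closed orientable surface than $S^2$ is a limit of finite real spectral triples.
\item A closed connected spin four-manifold is such a limit if and only if $H_1(M;\Z)=0$. The least number of summands is then $2+b_2(M)$, which is $24$ for a K3 surface.
\item Every $M$ without odd integral cohomology is such a limit. This includes the spin coadjoint orbits of compact connected Lie groups.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Atiyah--Hirzebruch spectral sequence, $K^1(M)$ vanishes if the odd integral cohomology does. For $d\le4$ this spectral sequence degenerates, so the converse holds as well. For $d=4$, we have $H^3(M;\Z)\cong H_1(M;\Z)$ and $H^1(M;\Z)\cong\mathrm{Hom}(H_1(M;\Z),\Z)$. Now apply Theorem~\ref{thm:main}.
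\end{proof}

Thus two matrix blocks suffice to remove the doubling on the sphere that was observed in \cite{Bar15}. For tori and other groups, no choice of algebras can do so.

\begin{corollary}
The following statements hold.
\begin{enumerate}
\item Suppose that the direct sum of $n_+$ copies of $\cT_M$ and $n_-$ copies with reversed chirality is a limit of finite real spectral triples. Then $(n_+-n_-)K^1(M)=0$. In particular, $n_+=n_-$ whenever some odd Betti number of $M$ is nonzero, as is the case for every compact connected Lie group of even dimension $d\geq 2$.
\item The standard real spectral triple of a noncommutative two-torus $A_\theta$ \cite{Con96} is not a limit of finite real spectral triples, for any $\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The class of the direct sum is $(n_+-n_-)[D]$. Apply Theorem~\ref{thm:obstruction}(1) and Proposition~\ref{prop:PD}.

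(2) Let $u,v$ be the generating unitaries. In the basis $v^ju^l$, left multiplication by $v$ and right multiplication by $u$ are the two shifts of $\ell^2(\Z^2)$. They generate a copy of $\mathrm C(\mathbb T^2)$, and the triple restricts on it to a Dirac triple of the commutative torus. The pairing of $[u^o]\times[v]$ with $[D]$ is therefore that of the Bott class, which is $\pm1$. This contradicts Theorem~\ref{thm:obstruction}(1) with $X$ a point.
\end{proof}

In particular, the convergent Peter--Weyl truncations of such a Lie group \cite{GEvS23,Lei24} have no counterpart among finite real spectral triples that converges to its Dirac triple.

\begin{thebibliography}{GEvS23}

\bibitem[Bar15]{Bar15} J.~W. Barrett, \emph{Matrix geometries and fuzzy spaces as finite spectral triples}, J. Math. Phys. 56 (2015), 082301.

\bibitem[BG19]{BG19} J.~W. Barrett and J. Gaunt, \emph{Finite spectral triples for the fuzzy torus}, arXiv:1908.06796.

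\bibitem[BD04]{BD04} N.~P. Brown and M. Dadarlat, \emph{Extensions of quasidiagonal $C^*$-algebras and K-theory}, Adv. Stud. Pure Math. 38 (2004).

\bibitem[CE76]{CE76} M.-D. Choi and E.~G. Effros, \emph{The completely positive lifting problem for $C^*$-algebras}, Ann. of Math. 104 (1976).

\bibitem[Con95]{Con95} A. Connes, \emph{Noncommutative geometry and reality}, J. Math. Phys. 36 (1995).

\bibitem[Con96]{Con96} A. Connes, \emph{Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. 182 (1996).

\bibitem[CS84]{CS84} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984).

\bibitem[CvS21]{CvS21} A. Connes and W.~D. van Suijlekom, \emph{Spectral truncations in noncommutative geometry and operator systems}, Comm. Math. Phys. 383 (2021).

\bibitem[Dad95]{Dad95} M. Dadarlat, \emph{Reduction to dimension three of local spectra of real rank zero $C^*$-algebras}, J. Reine Angew. Math. 460 (1995).

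\bibitem[EHS80]{EHS80} E.~G. Effros, D.~E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980).

\bibitem[EG96]{EG96} G.~A. Elliott and G. Gong, \emph{On the classification of $C^*$-algebras of real rank zero, II}, Ann. of Math. 144 (1996).

\bibitem[EL92]{EL92} G.~A. Elliott and T.~A. Loring, \emph{AF embeddings of $C(\mathbb T^2)$ with a prescribed K-theory}, J. Funct. Anal. 103 (1992).

\bibitem[GEvS23]{GEvS23} Y. Gaudillot-Estrada and W.~D. van Suijlekom, \emph{Convergence of spectral truncations for compact metric groups}, arXiv:2310.14733.

\bibitem[Gon97]{Gon97} G. Gong, \emph{On inductive limits of matrix algebras over higher dimensional spaces, I and II}, Math. Scand. 80 (1997).

\bibitem[Goo92]{Goo92} K.~R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. 36 (1992).

\bibitem[HR00]{HR00} N. Higson and J. Roe, \emph{Analytic K-homology}, Oxford University Press, 2000.

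\bibitem[Kas88]{Kas88} G.~G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem[Ker03]{Ker03} D. Kerr, \emph{Matricial quantum Gromov--Hausdorff distance}, J. Funct. Anal. 205 (2003).

\bibitem[Kra98]{Kra98} T. Krajewski, \emph{Classification of finite spectral triples}, J. Geom. Phys. 28 (1998).

\bibitem[Lat21]{Lat21} F. Latr\'emoli\`ere, \emph{Convergence of spectral triples on fuzzy tori to spectral triples on quantum tori}, Comm. Math. Phys. 388 (2021).

\bibitem[Lat22]{Lat22} F. Latr\'emoli\`ere, \emph{The Gromov--Hausdorff propinquity for metric spectral triples}, Adv. Math. 404 (2022).

\bibitem[Lat26a]{Lat26a} F. Latr\'emoli\`ere, \emph{Continuity of almost commutative manifolds for the spectral propinquity}, arXiv:2603.19128.

\bibitem[Lat26b]{Lat26b} F. Latr\'emoli\`ere, \emph{How to approximate the flat spectral triple of a quantum torus by fuzzy tori: a twisted tale}, arXiv:2607.01681.

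\bibitem[Lei24]{Lei24} M. Leimbach, \emph{Convergence of Peter--Weyl truncations of compact quantum groups}, arXiv:2409.16698.

\bibitem[LvS24]{LvS24} M. Leimbach and W.~D. van Suijlekom, \emph{Gromov--Hausdorff convergence of spectral truncations for tori}, Adv. Math. 439 (2024), 109496.

\bibitem[NN81]{NN81} H.~B. Nielsen and M. Ninomiya, \emph{Absence of neutrinos on a lattice, I}, Nuclear Phys. B 185 (1981).

\bibitem[PS98]{PS98} M. Paschke and A. Sitarz, \emph{Discrete spectral triples and their symmetries}, J. Math. Phys. 39 (1998).

\bibitem[Rie98]{Rie98} M.~A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. 3 (1998).

\bibitem[Rie23]{Rie23} M.~A. Rieffel, \emph{Dirac operators for matrix algebras converging to coadjoint orbits}, Comm. Math. Phys. 401 (2023).

\bibitem[Wit82]{Wit82} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982).

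\end{thebibliography}

\end{document}
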